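\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbf{R}}
\renewcommand{\SS}{\mathbf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\indt}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{rema}[defi]{Remark}
\newtheorem*{exam}{Example}
\newtheorem{clai}{Claim}
\numberwithin{equation}{section}

\title{A note on the symmetry of low index solutions on $\SS^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a solution of $-\Delta u=f(u)$ on the round two-sphere with Morse index at most two is axially symmetric and monotone from pole to pole, with no convexity assumption on $f$. This fails at index four. At index three we prove it for solutions with a plane of symmetry, and leave the general case open.
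\end{abstract}

\maketitle

\section{Introduction}

Steady flows of an ideal fluid, phase transitions and mean field limits of point vortices on the unit sphere $\SS^2\subset\RR^3$ all lead to equations of the form
\begin{equation}\label{eq:pde}
-\Delta u=f(u).
\end{equation}
Our only assumption is that $f\in C^{1,\alpha}_{\mathrm{loc}}(\RR)$ for some $\alpha\in(0,1)$. Solutions are classical, and hence of class $C^{3,\alpha}$. The equation is invariant under $O(3)$, and one would like to know how much of this symmetry its solutions retain.

\begin{defi}[Foliated Schwarz symmetry]
A function $u$ on $\SS^2$ is \textbf{axially symmetric} if $u=U(\vartheta)$, where $\vartheta$ is the distance from some point. We call it \textbf{foliated Schwarz symmetric} if, in addition, $U$ is constant or $U'$ has no zero in $(0,\pi)$.
\end{defi}

\begin{exam}
For $f(t)=2t$ the solutions are the linear functions, and they are all foliated Schwarz symmetric. For $f(t)=6t$ the solution $x_1^2-x_2^2$ is not even axially symmetric.
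\end{exam}

Let $F$ be a primitive of $f$. The solutions of \eqref{eq:pde} are the critical points of
\[
E[u]=\int_{\SS^2}\tfrac12|\nabla u|^2-F(u).
\]
The \textbf{second variation} of $E$ at $u$ is
\begin{equation}\label{eq:Q}
\cQ(\zeta,\psi)=\int_{\SS^2}\langle\nabla\zeta,\nabla\psi\rangle-f'(u)\zeta\psi ,
\end{equation}
which is the bilinear form of the \textbf{Jacobi operator} $L=-\Delta-f'(u)$. We abbreviate $\cQ(\zeta)=\cQ(\zeta,\zeta)$.

\begin{defi}[Morse index]
The Morse index $\ind(u)$ of a solution $u$ is the number of negative eigenvalues of $L$, counted with multiplicity.
\end{defi}

Solutions of low index in rotationally invariant domains are known to be symmetric when $f$ or $f'$ is convex. Our result is that on $\SS^2$ no such hypothesis is needed.

\begin{theo}\label{theo:main}
A solution $u$ of \eqref{eq:pde} is foliated Schwarz symmetric in each of the following cases:
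\begin{enumerate}
\item $\ind(u)\le 2$;
\item $\ind(u)=3$, and $u$ is invariant under the reflection in some plane through the origin.
\end{enumerate}
\end{theo}

\begin{rema}
Symmetry via the Morse index goes back to Pacella \cite{Pac}, who treated solutions of index one in balls and annuli of $\RR^N$ with $f$ strictly convex. Pacella--Weth \cite{PW} obtained foliated Schwarz symmetry up to index $N$ when $f'$ is convex; see \cite{GPW} for unbounded domains. These proofs compare $u$ with its reflections, and convexity is what relates the equation for the difference to the Jacobi operator. Without convexity, symmetry is known for global minimizers and ground states; see, for instance, \cite{Mar} and, on spheres, \cite{CGGM}. We are not aware of an earlier result that covers all solutions of index two for an arbitrary $f$.
\end{rema}

\begin{rema}
In Appendix \ref{sec:example} we construct solutions of index four that are not axially symmetric. The largest threshold one could hope for is therefore three, which is the threshold of \cite{PW} for $N=3$. Theorem \ref{theo:main} falls short of it in one case: we do not know whether there is a solution of index three with no plane of symmetry.
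\end{rema}

\begin{rema}
Part (1) applies to \emph{local} minimizers of $E$ under two constraints $\int g_i(u)=c_i$, where $g_1,g_2$ are smooth and $g_1'(u),g_2'(u)$ are linearly independent. Indeed, a classical local minimizer solves \eqref{eq:pde} with a nonlinearity $f+\mu_1g_1'+\mu_2g_2'$, and has index at most two for it.
\end{rema}

\begin{rema}
Bounding the index by counting nodal domains of Jacobi fields generated by symmetries is a well-known device; see \cite{RV} for surfaces of constant mean curvature and \cite{Man} for the Allen--Cahn equation. Together with Cheng's observation \cite{Che} that second eigenfunctions on a sphere have no singular zeros, it already gives the case of index one. At index two this count is not enough. We use two ideas from the study of eigenvalue multiplicities: Besson's rotation argument \cite{Bes}, and the variation of the base point by which M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and Nadirashvili \cite{HHN} showed that the third eigenvalue on a sphere has multiplicity at most three. The latter argument needs four solutions of $Lv=0$, while rotations provide only three. The new point is that these three have a common zero, so that a Green function with its pole there can serve as the fourth.
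\end{rema}

\section{The space $\cK$ of rotational Jacobi fields}

Fix a solution $u$ of \eqref{eq:pde}.

\begin{defi}[Jacobi fields]
A Jacobi field is a function $v\in C^2(\SS^2)$ with $Lv=0$.
\end{defi}

For $a\in\RR^3$, the derivative of $u$ along the rotations about $a$ is
\[
R_a(x)=\langle a\times x,\nabla u(x)\rangle .
\]
We set $\cK=\{R_a:a\in\RR^3\}$.

\begin{lemm}\label{lemm:K}
Every element of $\cK$ is a Jacobi field and vanishes at each critical point of $u$. If $u$ is not axially symmetric, then $\dim\cK=3$.
\end{lemm}

\begin{proof}
Killing fields commute with $\Delta$, so differentiating \eqref{eq:pde} gives $LR_a=0$. The vanishing at critical points is clear from the formula for $R_a$. If $R_a\equiv0$ for some $a\ne0$, then $u$ is invariant under the rotations about $a$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

We first prove axial symmetry in each of the two cases, and then monotonicity. The facts about $L$ that we use are collected in Appendix \ref{sec:schroedinger}. A \emph{ray} at $x\in\SS^2$ in the unit direction $e$ is a set $\{\exp_x(te):0<t<\delta\}$ with $\delta>0$ small.

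\subsection*{Axial symmetry in case (1)}
Suppose that $\ind(u)\le2$ and that $u$ is not axially symmetric. Let $p$ be a maximum point of $u$. By Lemma \ref{lemm:K}, $\cK$ is three-dimensional and all its elements vanish at $p$. We choose a fourth function $G$ as follows.
\begin{itemize}
\item[(a)] If some Jacobi field is nonzero at $p$, let $G$ be such a field.
\item[(b)] If every Jacobi field vanishes at $p$, let $G$ be the solution of $LG=0$ on $\SS^2\setminus\{p\}$ with a logarithmic pole at $p$ given by Lemma \ref{lemm:green}.
\end{itemize}
Either way,
\[
\cE=\cK\oplus\RR G
\]
is four-dimensional. For $v\in\cE$, put $\Omega_v=\SS^2$ if $v$ is bounded, and $\Omega_v=\SS^2\setminus\{p\}$ otherwise. In the latter case $v$ tends to $+\infty$ or to $-\infty$ at $p$. In both cases $v\in C^2(\Omega_v)$ and $Lv=0$ in $\Omega_v$. The \emph{nodal domains} of $v$ are the components of $\{v\ne0\}$ in $\Omega_v$.

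\begin{clai}\label{clai:three}
Every $v\in\cE\setminus\{0\}$ has at most three nodal domains.
\end{clai}

\begin{proof}[Proof of claim]
Suppose that $D_0,\dots,D_3$ are distinct nodal domains. If $v$ is unbounded, a punctured neighborhood of $p$ lies in a single nodal domain, and we choose the labels so that this domain is none of $D_1,D_2,D_3$. Then $\overline{D_i}\subset\Omega_v$ for $i=1,2,3$.

By Lemma \ref{lemm:cut}, the functions $v\indt{D_i}$, $i=1,2,3$, span a three-dimensional subspace of $W^{1,2}(\SS^2)$ on which $\cQ$ vanishes. Its elements are zero on $D_0$, so by Lemma \ref{lemm:HW} it contains no nonzero Jacobi field. Lemma \ref{lemm:index} gives $\ind(u)\ge3$, a contradiction.
\end{proof}

Now define
\begin{align*}
\cN_x&=\{v\in\cE: v(x)=0,\ dv(x)=0\}\quad\text{for }x\ne p,\\
\cN_p&=\{v\in\cK: dv(p)=0\}.
\end{align*}
The first space is cut out of $\cE$ by three linear conditions, and the second out of $\cK$ by two. Hence $\dim\cN_x\ge1$ for every $x\in\SS^2$. If $v\in\cN_x$, then $\Delta v(x)=-f'(u(x))v(x)=0$, so $\Hess_xv$ is trace-free.

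\begin{clai}\label{clai:hessian}
If $x\in\SS^2$ and $v\in\cN_x\setminus\{0\}$, then $\Hess_xv\ne0$.
\end{clai}

\begin{proof}[Proof of claim]
Otherwise, Lemma \ref{lemm:HW} gives $v=\operatorname{Re}(cz^m)+o(|z|^m)$ near $x$, with $c\ne0$ and $m\ge3$. So there are six rays $\sigma_1,\dots,\sigma_6$ at $x$, in cyclic order, on which $v$ is alternately positive and negative.

By Claim \ref{clai:three}, one of the sets $\{v>0\}$, $\{v<0\}$ is connected. After replacing $v$ by $-v$ and shifting the labels if necessary, we may assume that $\sigma_1,\sigma_3,\sigma_5$ lie in one positive nodal domain. Apply Lemma \ref{lemm:jordan} to the quadruples
\[
(\sigma_1,\sigma_2,\sigma_3,\sigma_4),\qquad(\sigma_3,\sigma_4,\sigma_5,\sigma_6),\qquad(\sigma_1,\sigma_2,\sigma_3,\sigma_6).
\]
We find that $\sigma_2,\sigma_4,\sigma_6$ lie in three different negative nodal domains. This contradicts Claim \ref{clai:three}.
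\end{proof}

\begin{clai}\label{clai:line}
$\dim\cN_x=1$ for every $x\in\SS^2$.
\end{clai}

\begin{proof}[Proof of claim]
Let $v\in\cN_x\setminus\{0\}$. By Claim \ref{clai:hessian}, the unit vectors $e$ with $\Hess_xv(e,e)>0$ form two opposite open arcs. By Taylor's formula, rays whose directions belong to the same arc lie in the same positive nodal domain. Call $v$ \emph{linked} if the two arcs give the same nodal domain.

By Lemma \ref{lemm:jordan}, $v$ and $-v$ are not both linked. If neither were linked, $v$ would have at least four nodal domains. Thus exactly one of $v$, $-v$ is linked.

Next we check that being linked is an open condition. Let $v$ be linked, and fix $e$ with $\Hess_xv(e,e)>0$. Choose $\delta>0$ so that
\begin{equation}\label{eq:convex}
\frac{d^2}{dt^2}v(\exp_x(te))>0\quad\text{for }|t|\le\delta ,
\end{equation}
and, if $x\ne p$, so that this segment misses $p$. The two points $\exp_x(\pm\delta e)$ are joined by a path $\gamma$ in $\{v>0\}$. Removing a point does not disconnect a nodal domain, so we may take $\gamma$ to miss $p$. Every $\tilde v\in\cN_x$ close enough to $v$ is then positive on $\gamma$ and satisfies \eqref{eq:convex}. Hence $\tilde v$ is linked.

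It follows that the linked elements and their negatives split $\cN_x\setminus\{0\}$ into two disjoint nonempty open sets. This is impossible when $\dim\cN_x\ge2$.
\end{proof}

By the last two claims,
\[
\ell_x=\{\Hess_xv:v\in\cN_x\}
\]
is a line in the plane of trace-free symmetric bilinear forms on $T_x\SS^2$.

\begin{clai}\label{clai:continuous}
The line $\ell_x$ depends continuously on $x\in\SS^2$.
\end{clai}

\begin{proof}[Proof of claim]
For $x\ne p$, the space $\cN_x$ is the kernel of the map $\cE\ni v\mapsto(v(x),dv(x))$. This map is continuous in $x$ and has constant rank by Claim \ref{clai:line}. So $\cN_x$, and with it $\ell_x$, is continuous away from $p$. In case (a) the kernel at $x=p$ is exactly $\cN_p$, and the same argument applies there.

It remains to treat $x\to p$ in case (b). We work in a stereographic coordinate $z=y_1+iy_2$ centered at $p$, and write $r=|z(x)|$. At a critical point of a function, its Hessian is its matrix of second partial derivatives in any coordinates.

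Let $v_0$ span $\cN_p$. Since $\dim\cN_p=1$, the map $\cK\ni v\mapsto dv(p)$ is onto, so there are $v_1,v_2\in\cK$ with $dv_j(p)=dy_j$. At the point $x$ we have
\[
v_0=O(r^2),\quad dv_0=O(r),\quad v_j=O(r),\quad dv_j=dy_j+O(r)\qquad(j=1,2),
\]
and, by Lemma \ref{lemm:green},
\[
G=\log r+O(1),\qquad dG=O(r^{-1}),\qquad D^2G=O(r^{-2}).
\]
We look for an element of $\cN_x$ of the form $v=v_0+b_1v_1+b_2v_2+cG$. For small $r$, the condition $dv(x)=0$ determines $b=(b_1,b_2)$ as an affine function of $c$:
\[
b=b'+c\,b'',\qquad b'=O(r),\qquad b''=O(r^{-1}).
\]
The condition $v(x)=0$ then reads
\[
O(r^2)+c\,(\log r+O(1))=0,
\]
where the error terms do not depend on $c$. For small $r$ this has a solution $c=O(r^2/|\log r|)$, and then $b=O(r)$. Consequently
\[
D^2v(x)=D^2v_0(x)+O(r)+O(1/|\log r|)\longrightarrow D^2v_0(p)\quad\text{as }x\to p.
\]
The limit is nonzero by Claim \ref{clai:hessian}, so $\ell_x\to\ell_p$.
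\end{proof}

Every real line bundle over $\SS^2$ is trivial. By Claim \ref{clai:continuous}, there is therefore a continuous, nowhere zero field of trace-free symmetric bilinear forms on $\SS^2$. At each point such a form has one positive and one negative eigenvalue. The positive eigenspaces form a line subbundle of $T\SS^2$, which is again trivial. We obtain a continuous, nowhere zero vector field on $\SS^2$, contradicting the hairy ball theorem. Hence $u$ is axially symmetric.

\subsection*{Axial symmetry in case (2)}
We may assume that $u$ is even in $x_3$. Suppose that $u$ is not axially symmetric, and let $H=\SS^2\cap\{x_3>0\}$.

The Jacobi fields $R_{e_1},R_{e_2}$ are odd in $x_3$, and they are linearly independent by Lemma \ref{lemm:K}. So zero is a multiple Dirichlet eigenvalue of $L$ on $H$. The first Dirichlet eigenvalue is simple, and is therefore negative. Let $\phi$ be a first eigenfunction, extended by zero, and let $\phi^*$ be its mirror image.

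The four functions
\[
\phi,\qquad\phi^*,\qquad R_{e_1}\indt H,\qquad R_{e_2}\indt H
\]
are linearly independent and pairwise $\cQ$-orthogonal. The form $\cQ$ is negative on the first two and zero on the last two. A Jacobi field in their span has $\cQ=0$, so it is a combination of the last two. It then vanishes on the lower hemisphere, and hence everywhere by Lemma \ref{lemm:HW}. Lemma \ref{lemm:index} gives $\ind(u)\ge4$, a contradiction.

\subsection*{Monotonicity}
In both cases we now know that $u=U(\vartheta)$ and $\ind(u)\le3$. Suppose that $U$ is not constant and that $U'(\vartheta_0)=0$ for some $\vartheta_0\in(0,\pi)$. Let $\varphi$ denote the longitude. Then $U'\cos\varphi$ and $U'\sin\varphi$ are nonzero elements of $\cK$. Set
\[
w_1=U'\,\indt{\{\vartheta<\vartheta_0\}},\qquad w_2=U'\,\indt{\{\vartheta>\vartheta_0\}}.
\]
These functions are Lipschitz and vanish at the poles. Neither is identically zero, by Lemma \ref{lemm:HW}. Integration by parts over the two caps gives $\cQ(w_j\cos\varphi)=\cQ(w_j\sin\varphi)=0$, and so
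\[
\cQ(w_j)=\cQ(w_j\cos\varphi)+\cQ(w_j\sin\varphi)-\int_{\SS^2}\frac{w_j^2}{\sin^2\vartheta}<0 .
\]
The four functions $w_1$, $w_2$, $w_1\cos\varphi$, $w_1\sin\varphi$ are linearly independent and pairwise $\cQ$-orthogonal. As before, a Jacobi field in their span is a combination of the last two, so it vanishes on $\{\vartheta>\vartheta_0\}$ and hence everywhere. Lemma \ref{lemm:index} gives $\ind(u)\ge4$. This contradiction completes the proof of Theorem \ref{theo:main}. \qed

\appendix

\section{Schr\"odinger operators on $\SS^2$}\label{sec:schroedinger}

In this appendix $L=-\Delta+V$ with $V\in C^{0,\alpha}(\SS^2)$. We write $\cQ$ for its bilinear form on $W^{1,2}(\SS^2)$, and $\ind(L)$ for its number of negative eigenvalues. The first lemma is quoted from the literature.

\begin{lemm}[Local behavior, Hartman--Wintner \cite{HW}]\label{lemm:HW}
Let $v\not\equiv0$ be a $C^2$ solution of $Lv=0$ on a connected open set, and let $v(x)=0$. In a stereographic coordinate $z$ centered at $x$,
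\[
v=\operatorname{Re}(cz^m)+o(|z|^m)
\]
for some integer $m\ge1$ and some complex number $c\ne0$. In particular, $v$ does not vanish on any nonempty open set.
\end{lemm}

\begin{lemm}[Nonpositive subspaces]\label{lemm:index}
Let $W\subset W^{1,2}(\SS^2)$ be a finite-dimensional subspace with $\cQ\le0$ on $W$ and $W\cap\ker L=\{0\}$. Then $\ind(L)\ge\dim W$.
\end{lemm}

\begin{proof}
If not, some $w\in W\setminus\{0\}$ is $L^2$-orthogonal to all eigenfunctions with negative eigenvalue. Expanding $w$ in eigenfunctions, we see that $\cQ(w)\le0$ forces $w\in\ker L$.
\end{proof}

\begin{lemm}[Restriction to a nodal domain]\label{lemm:cut}
Let $v\in C^2(\Omega)$ solve $Lv=0$ on an open set $\Omega\subset\SS^2$, and let $D$ be a component of $\{v\ne0\}$ with $\overline D\subset\Omega$. Then $v\indt D\in W^{1,2}(\SS^2)$, its gradient is $\indt D\nabla v$, and $\cQ(v\indt D)=0$.
\end{lemm}

\begin{proof}
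We may assume that $v>0$ on $D$. Since $v=0$ on $\partial D$, for $\varepsilon>0$ the function $v_\varepsilon=(v-\varepsilon)_+\indt D$ is Lipschitz with compact support in $D$. Its gradient is $\indt{D\cap\{v>\varepsilon\}}\nabla v$. Testing $Lv=0$ with $v_\varepsilon$ gives
\[
\int_{D\cap\{v>\varepsilon\}}|\nabla v|^2+\int_DVv\,v_\varepsilon=0 .
\]
All three assertions follow by dominated convergence as $\varepsilon\downarrow0$.
\end{proof}

\begin{lemm}[Separation, cf.\ Cheng \cite{Che}]\label{lemm:jordan}
Let $v$ be continuous on an open set $\Omega\subset\SS^2$, and let $x\in\Omega$ be a zero of $v$. Let $\sigma_1,\dots,\sigma_4$ be rays at $x$, in cyclic order, with $v>0$ on $\sigma_1\cup\sigma_3$ and $v<0$ on $\sigma_2\cup\sigma_4$. If $\sigma_1,\sigma_3$ lie in the same component of $\{v>0\}$, then $\sigma_2,\sigma_4$ lie in different components of $\{v<0\}$.
\end{lemm}

\begin{proof}
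Choose closed segments $s_1\subset\sigma_1\cup\{x\}$ and $s_3\subset\sigma_3\cup\{x\}$ of positive length starting at $x$. Join their other endpoints by a simple piecewise geodesic arc in $\{v>0\}$. This arc has a subarc from $s_1$ to $s_3$ that meets $s_1\cup s_3$ only at its endpoints. Together with initial pieces of $s_1$ and $s_3$, the subarc forms a piecewise geodesic Jordan curve $J\subset\{v>0\}\cup\{x\}$. Near $x$, the curve $J$ coincides with $s_1\cup s_3$, so $\sigma_2$ and $\sigma_4$ lie on opposite sides of it. The set $\{v<0\}$ does not meet $J$.
\end{proof}

\begin{lemm}[Green function at a common zero]\label{lemm:green}
Suppose that every element of $\ker L$ vanishes at $p$. Then there is $G\in C^2(\SS^2\setminus\{p\})$ with $LG=0$ on $\SS^2\setminus\{p\}$ such that, in a stereographic coordinate $z$ centered at $p$,
\[
G=\log r+O(1),\qquad DG=O(r^{-1}),\qquad D^2G=O(r^{-2})\qquad\text{as }r=|z|\to0 .
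\]
\end{lemm}

\begin{proof}
Let $\chi$ be a smooth cutoff, compactly supported in the chart and equal to one near $p$. Let $g$ be the function $L(\chi\log r)$, computed away from $p$. The coordinate is conformal, so $g=V\log r$ near $p$, and $g\in L^q$ for all $q<\infty$. As distributions,
\[
L(\chi\log r)=g-2\pi\delta_p .
\]
Pairing with $\phi\in\ker L$ gives $\int g\phi=2\pi\phi(p)=0$. By the Fredholm alternative and $L^q$ regularity with $q>2$, there is $h\in W^{2,q}(\SS^2)\subset C^1(\SS^2)$ with $Lh=-g$.

Put $G=\chi\log r+h$. Then $LG=0$ away from $p$, so $G$ is locally $C^{2,\alpha}$ there, and the first two estimates hold. For the third, fix $z$ with $r=|z|$ small, and consider the function $\xi\mapsto G(z+r\xi)-G(z)$ on the disc $\{|\xi|<\frac12\}$. It is bounded independently of $z$, by the gradient estimate. By the equation, its Euclidean Laplacian has $C^{0,\alpha}$ norm $O(r^2|\log r|)$. The interior Schauder estimate now gives $r^2|D^2G(z)|\le C$.
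\end{proof}

\section{A solution of index four without axial symmetry}\label{sec:example}

The construction is a standard Lyapunov--Schmidt reduction.

\begin{prop}
For all small $\varepsilon>0$, equation \eqref{eq:pde} with $f(t)=6t+\varepsilon(t-t^5)$ has a solution of index four that is not axially symmetric.
\end{prop}

\begin{proof}
Let $\cH=\ker(\Delta+6)$, and let $\Pi$ be the $L^2$ projection onto $\cH$. The elements of $\cH$ are the functions $\phi=\langle Ax,x\rangle$ with $A$ symmetric and trace-free. Write $t_k=\tr A^k$, so that
\[
t_3=3\det A,\qquad t_4=\tfrac12t_2^2,\qquad t_6=\tfrac14t_2^3+\tfrac13t_3^2 .
\]
For a standard Gaussian vector $X$ in $\RR^3$, the $k$-th cumulant of $\langle AX,X\rangle$ is $2^{k-1}(k-1)!\,t_k$. Its $k$-th moment is $(2k+1)!!$ times the mean of $\phi^k$ over $\SS^2$. Hence
\[
\frac1{4\pi}\int\phi^2=\frac{2}{15}\,t_2,\qquad
\frac1{4\pi}\int\phi^6=\frac{1800\,t_2^3+1920\,t_3^2}{13!!}.
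\]
The function $\Gamma(\phi)=\int\frac16\phi^6-\frac12\phi^2$ is coercive on $\cH$ and has a negative minimum. By the formulas above, every minimizer has $A\ne0$ and $\det A=0$, so its matrix has three distinct eigenvalues. Fix a closed ball $B\subset\cH$ containing all minimizers in its interior.

By the implicit function theorem, for small $\varepsilon$ and $\phi\in B$ there is $w_\varepsilon(\phi)\in C^{2,\alpha}\cap\cH^\perp$, smooth in $(\varepsilon,\phi)$ and with $w_0=0$, such that $u=\phi+w_\varepsilon(\phi)$ satisfies
\begin{equation}\label{eq:aux}
(1-\Pi)(\Delta u+f(u))=0 .
\end{equation}
Uniformly on $B$, the reduced energy satisfies
\[
e_\varepsilon(\phi)=E[\phi+w_\varepsilon(\phi)]=\varepsilon\Gamma(\phi)+O(\varepsilon^2).
\]
Let $\phi_\varepsilon$ minimize $e_\varepsilon$ on $B$. As $\varepsilon\downarrow0$, it approaches the compact set of minimizers of $\Gamma$. So for small $\varepsilon$ it is an interior point of $B$, and its matrix has distinct eigenvalues. The first fact and \eqref{eq:aux} show that $u_\varepsilon=\phi_\varepsilon+w_\varepsilon(\phi_\varepsilon)$ solves \eqref{eq:pde}. The second shows that $\phi_\varepsilon=\Pi u_\varepsilon$ is not axially symmetric, and hence neither is $u_\varepsilon$.

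It remains to compute the index. The space $T=\{\psi+Dw_\varepsilon(\phi_\varepsilon)\psi:\psi\in\cH\}$ is a complement of $\cH^\perp$ in $W^{1,2}(\SS^2)$. Differentiating \eqref{eq:aux} in $\phi$ shows that $T$ is $\cQ$-orthogonal to $\cH^\perp$. On $T$, the form $\cQ$ is the Hessian of $e_\varepsilon$ at an interior minimum, and so is nonnegative. On $\cH^\perp$, it is a small perturbation of the form of $-\Delta-6$, whose eigenvalues there are $-6,-4,-4,-4$, followed by eigenvalues that are at least $6$. Thus $\ind(u_\varepsilon)=4$.
\end{proof}

\end{document}
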